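# The maximum number of 4-cycles in regular bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the number of 4-cycles in a $k$-regular bipartite graph with parts of size $n$, and show that it is attained exactly when the remainder of $n$ modulo $k$ is zero or divides $k$. We also determine the maximum and the unique extremal graph whenever the remainders in the Euclidean algorithm for $(n,k)$ decrease by a sufficiently large constant factor at each step, however many steps there are. For these parameters, this solves a 1999 problem of Wanless and identifies, for large $n$, the $k\times n$ Latin rectangles with the most extensions. For arbitrary $n$ and $k$ the problem remains open.

## 1 Introduction

Brégman's theorem [1] determines the largest permanent of an $n\times n$ $(0,1)$-matrix with constant line sum when that sum divides $n$. The remaining case is on Minc's list of open problems [7, 4]. For matrices with $k$ zeros in each line, it asks which $k\times n$ Latin rectangles can be extended by one row in the most ways. McKay and Wanless [6] answered this when $k=2$, and when $k\mid n$ and $n\ge5k$. For three zeros in each line, see [8, 9].

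Wanless [8] studied fixed $k$ and large $n$. He showed that the zeros of an optimal matrix must form a $k$-regular bipartite graph with the maximum number of 4-cycles. He conjectured an exact description of the optimal matrices, which amounts to identifying these graphs. To our knowledge, no sharp general bound was known when $k\nmid n$.

The corresponding problem for triangles is better understood. Chase [2] proved the conjecture of Gan, Loh and Sudakov [5] on graphs of bounded degree, and Chen, Gong, Lu, Tu and Yuan [3] treated regular graphs. Four-cycles behave differently: bipartite complementation turns the problem into another instance of itself, which leads to the Euclidean algorithm.

Let $\mathcal B(n,k)$ be the set of $k$-regular bipartite graphs with parts of size $n$, and let $\overline G$ denote the bipartite complement of $G$. If $G$ has biadjacency matrix $A$, put $w(G)=\operatorname{tr}(AA^{T})^2$. A graph $G\in\mathcal B(n,k)$ has $\bigl(w(G)-nk(2k-1)\bigr)/4$ four-cycles. We call it *extremal* if it maximizes $w$.

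Throughout, $n=qk+r$ with $q\ge1$ and $0\le r<k$. Define $E_{n,k}\in\mathcal B(n,k)$ recursively by
$$
E_{n,k}=qK_{k,k}\quad(r=0),\qquad E_{n,k}=(q-1)K_{k,k}\cup\overline{E_{k+r,\,r}}\quad(r>0).
$$
Then $w(E_{n,k})=f(n,k)$, where $f(n,0)=0$ and $f(n,k)=qk^4+f(k,r)$. Thus $f(n,k)$ is the sum of the fourth powers of the side lengths in the greedy tiling of an $n\times k$ rectangle by squares. The expected answer to Wanless's problem is that $E_{n,k}$ is the unique extremal graph. We claim no originality for this construction.

Our first result applies to all $n$ and $k$.

**Theorem 1.1.** *Every $G\in\mathcal B(n,k)$ satisfies*
$$w(G)\le qk^4+kr^3 .$$
*Equality holds if and only if $r=0$ or $r\mid k$, and $G\cong E_{n,k}$.*

This bound exceeds $f(n,k)$ by at most $r^4$. The next theorem sharpens it when $r$ is close to $k$, and describes the components of extremal graphs.

**Theorem 1.2.** *There is an absolute constant $\varepsilon>0$ such that the following hold, where $d=k-r$.*

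1. *If $d\le\varepsilon k$, then every $G\in\mathcal B(n,k)$ satisfies $w(G)\le qk^4+r^4+rd^3$.*
2. *Suppose that $0<r\le\varepsilon k$ and $r^2<k$, or that $d\le\varepsilon k$ and $2d^3<k$. Then the extremal graphs are exactly the graphs $(q-1)K_{k,k}\cup\overline H$ with $H$ extremal in $\mathcal B(k+r,r)$.*

Our main result follows the recursion to arbitrary depth. Put $k_0=n$ and $k_1=k$, and let $k_{j+1}$ be the distance from $k_{j-1}$ to the nearest multiple of $k_j$. Let $k_m=\gcd(n,k)$ be the last positive term.

**Theorem 1.3.** *There is an absolute constant $\varepsilon>0$ with the following property. Suppose that for every $1\le j<m$, either $k_{j+1}\le\varepsilon k_j$, or $j=m-1$ and $k_{j-1}\equiv k_{j+1}\pmod{k_j}$. Then $E_{n,k}$ is the unique extremal graph in $\mathcal B(n,k)$.*

The hypothesis depends only on $k$ and $r$. It holds whenever the partial quotients of $r/k$ are all sufficiently large, and it includes $n\equiv\pm1,\pm2\pmod k$ for all large $k$. Wanless's reduction [8] gives the following consequence.

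**Corollary 1.4.** *Fix $k$ and $r$ such that $r\mid k$ or the hypothesis of Theorem 1.3 holds. For all sufficiently large $n\equiv r\pmod k$, the biadjacency matrix of $\overline{E_{n,k}}$ has the largest permanent among $n\times n$ $(0,1)$-matrices with $k$ zeros in each line. It is the only such maximizer up to permutations of rows and columns.*

These results do not settle Wanless's problem in full. The pairs for which we obtain the exact maximum form a sparse set, and, for example, $n\equiv3\pmod5$ with $k=5$ is not covered.

Section 2 fixes notation and records two lemmas. Section 3 proves Theorem 1.1 by encoding 4-cycles as triangles and using Chase's neighborhood counting. Section 4 proves Theorem 1.2 by expanding $w(G)$ around a union of complete bipartite graphs. Section 5 iterates these estimates to prove Theorem 1.3.

## 2 Preliminaries

Let $G\in\mathcal B(n,k)$ have parts $X$ (the *rows*) and $Y$ (the *columns*). Give each vertex mass $1/k$ and each pair $(x,y)$ mass $1/k^2$. We write $|\cdot|$ for mass and use integrals for the corresponding weighted sums. Degrees are measured in mass, so every vertex has degree $1$ and each part has mass $\nu=n/k$. All constants in $O(\cdot)$ are absolute.

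For a real function $R$ on $X\times Y$, put
$$F(R)=\int R(x,y)R(x,y')R(x',y)R(x',y').$$
We identify a graph with its indicator function, so $F(G)=w(G)/k^4$. For two vertices in the same part, let $c(v,v')=|N(v)\cap N(v')|$. Since $\int c(x,x')\,dx'=1$, the *deficiency* $D(G)=\nu-F(G)$ satisfies
$$
D(G)=\int_X D_x,\qquad\text{where } D_x=\int c(x,x')\bigl(1-c(x,x')\bigr)dx'\ge0. \tag{2.1}
$$
Deficiency is additive over disjoint unions of graphs of equal degree, and it is unchanged by uniform blow-ups.

The biadjacency matrices of $G$ and $\overline G$ have the same singular values apart from the largest one. Hence $w(G)-k^4=w(\overline G)-(n-k)^4$. If $\nu=1+s$ with $0<s<1$, this becomes
$$
D(G)=s-s^3+s^4D(\overline G), \tag{2.2}
$$
where $D(\overline G)$ is normalized by the degree of $\overline G$. Therefore $D(E_{n,k})=\delta(n/k)$, where $\delta$ is defined on $\mathbb Q/\mathbb Z$ by
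$$\delta(0)=0,\qquad \delta(s)=s-s^3+s^4\delta(1/s)\quad(0<s<1).$$
Let $\delta^*(s)$ be the infimum of $D(G)$ over all regular bipartite graphs with $\nu\equiv s\pmod1$.

**Lemma 2.1.** *For rational arguments, the following hold.*

1. *$0\le\delta^*(s)\le\delta(s)\le s$ for $0\le s<1$.*
2. *$\delta(-x)=3x(1-x)^2+x^4\delta(1/x)\le3x-4x^2$ for $0<x\le1/2$.*
3. *$\delta^*(s+x)\ge\delta^*(s)-\delta(-x)$. In particular, $|\delta^*(s)-\delta^*(s')|\le3|s-s'|$.*

*Proof.* The bound $\delta(s)\le s$ follows by induction on the denominator. For (2), apply the recursion to $1-x$ and then to $x/(1-x)$, and use $\delta\le1$. For (3), take a graph with $\nu\equiv s+x$ and a graph $E_{n',k'}$ with $n'/k'\equiv-x$. Blow them up to a common degree and take their disjoint union. ∎

Put $\tau(0)=0$ and $\tau(d)=d^3-d^4\delta^*(1/d)$ for rational $0<d\le1$. Lemma 2.1 gives
$$
\tau(d)\le d^3,\qquad |\tau(d)-\tau(d')|\le10d^2(d-d')\quad(0\le d'\le d\le1). \tag{2.3}
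$$

We often use the following observation. Suppose that a bipartite graph $H$ has edge mass at most $L$, or maximum degree at most $\sqrt L$. Then deleting edges of total mass $\ell$ decreases $F(H)$ by at most $4L\ell$.

**Lemma 2.2.** *Let $u\in[1/2,1]$ and $d\in[0,u]$ be multiples of $1/k$, and let $L\ge d^2$. Let $H$ be a bipartite graph with edge mass at most $L$ or maximum degree at most $\sqrt L$. Suppose that both parts have mass within $\theta$ of $u+d$, and that $\int|\deg_H(v)-d|\,dv\le\theta$. Then*
$$F(H)\le d^4+u^4\tau(d/u)+O(L\theta).$$

*Proof.* Delete edges until the maximum degree is at most $d$. Then delete vertices or add isolated vertices until both parts have mass $u+d$. This removes edges of mass $O(\theta)$, so the resulting graph $H'$ satisfies $F(H)\le F(H')+O(L\theta)$. The case $d=0$ is now clear, so assume $d>0$.

Put $j=dk$ and $h=(u+d)k$. The graph $H'$ is $t=O(\theta k^2)$ edges short of being $j$-regular. Pair the $t$ missing edge-ends at rows with the $t$ missing edge-ends at columns. For each pair $(x,y)$, take a new copy of $K_{j,j}$, delete one of its edges $x'y'$, and add $xy'$ and $x'y$. We obtain $G'\in\mathcal B(h+tj,j)$, and $(h+tj)/j\equiv u/d\pmod1$. Hence
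$$w(H')+t(j^4-4j^2)\le w(G')\le(h+tj)j^3-j^4\delta^*(u/d).$$
Dividing by $k^4$ gives $F(H')\le d^4+u^4\tau(d/u)+O(d^2\theta)$. ∎

## 3 Proof of Theorem 1.1

Chase's theorem [2] states that a graph with $a(\Delta+1)+b$ vertices, where $0\le b\le\Delta$, and maximum degree at most $\Delta$ has at most $a\binom{\Delta+1}3+\binom b3$ triangles. We need a continuous form of it. The equality analysis below adapts the one in [3, Lemma 3.2].

For a measurable graph $\Gamma$ on an atomless measure space, let $t(\Gamma)$ be the measure of its ordered triangles and let $d(v)$ be the measure of $N(v)$. Put $g(\nu)=\lfloor\nu\rfloor+\{\nu\}^3$.

**Lemma 3.1.** *If $\Gamma$ has total measure $\nu$ and all degrees are at most $1$, then $t(\Gamma)\le g(\nu)$. If equality holds, then almost every vertex $v$ satisfies*
$$t(\Gamma-N(v))=g(\nu-d(v))\qquad\text{and}\qquad d(v)\in\{0,\{\nu\},1\}.$$

*Proof.* Sample $h$ independent random vertices. With high probability, the sampled graph has maximum degree at most $(1+o(1))h/\nu$ and has $(t(\Gamma)/\nu^3+o(1))h^3$ ordered triangles. The bound follows from Chase's theorem and the continuity of $g$.

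Next we use Chase's count of quadruples $(v,v_1,v_2,v_3)$. Consider two conditions:

- $v_1v_2v_3$ is a triangle meeting $N(v)$;
- $v_1,v_2,v_3\in N(v)$, and these three vertices span at least one edge.

By inclusion–exclusion, both conditions have measure $3t_1-3t_2+t_3$. Here $t_1,t_2,t_3$ are the homomorphism measures of a triangle with a pendant edge, $K_4$ minus an edge, and $K_4$. Thus
$$
\int\bigl(t(\Gamma)-t(\Gamma-N(v))\bigr)dv\le\int d(v)^3\,dv. \tag{3.1}
$$
Put $s=\{\nu\}$. For $0\le d\le\min\{1,\nu\}$,
$$
g(\nu)-g(\nu-d)-d^3=\begin{cases}3sd(s-d),&d\le s,\\ 3(1+s)(d-s)(1-d),&d\ge s.\end{cases}
$$
So if $t(\Gamma)=g(\nu)$, then every $v$ satisfies
$$t(\Gamma)-t(\Gamma-N(v))\ge g(\nu)-g(\nu-d(v))\ge d(v)^3.$$
By (3.1), both inequalities are equalities almost everywhere. ∎

**Proof of Theorem 1.1.** Define a graph $\Gamma$ on $E(G)\times[0,1]$, a space of measure $\nu$. For $\alpha<\alpha'$, join $(xy,\alpha)$ to $(x'y',\alpha')$ if and only if $xy'\in E(G)$. Every vertex $(xy,\alpha)$ has degree $\alpha+(1-\alpha)=1$.

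Three vertices $(x_iy_i,\alpha_i)$ with $\alpha_1<\alpha_2<\alpha_3$ form a triangle exactly when $x_1y_2$, $x_1y_3$ and $x_2y_3$ are edges. Together with $x_2y_2$, these form a closed 4-walk. Integrating out $y_1$ and $x_3$ gives $t(\Gamma)=F(G)$. Lemma 3.1 now yields $F(G)\le q+s^3$, where $s=r/k$. This is the required bound.

Suppose that equality holds. If $s=0$, then $D(G)=0$, and (2.1) shows that $G=qK_{k,k}$. Assume $s>0$. Apply Lemma 3.1 to $\Gamma$ and then to $\Gamma-N(v)$. It follows that almost every nonadjacent pair in $\Gamma$ has codegree $0$, $1-s$ or $1$.

Let $P(x,y')$ be the mass of the edges of $G$ between $N(x)$ and $N(y')$. If $xy'\notin E(G)$ and $\alpha<\alpha'$, then $(xy,\alpha)$ and $(x'y',\alpha')$ are nonadjacent and have codegree
$$\alpha\,c(y,y')+(\alpha'-\alpha)P(x,y')+(1-\alpha')\,c(x,x').$$
This is affine in $(\alpha,\alpha')$, so it must be constant. Also $c(x,x')\ne1$, since $y'\in N(x')\setminus N(x)$. Hence
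$$
c(x,x')=P(x,y')\in\{0,1-s\}\qquad\text{whenever } y'\in N(x')\setminus N(x). \tag{3.2}
$$

Let $C$ be a component other than $K_{k,k}$, with parts of mass $\nu_C$, and fix a row $x$ of $C$. If $c(x,x')>0$ and $y'\in N(x')$, then every neighbor $x''$ of $y'$ has $c(x,x'')>0$. This is trivial for $y'\in N(x)$, and it follows from (3.2) otherwise. By connectivity, every row of $C$ has positive codegree with $x$. Therefore $P(x,y')=1-s$ for every column $y'$ of $C$ outside $N(x)$, and
$$D_x=\int_{y'\notin N(x)}P(x,y')=(\nu_C-1)(1-s).$$
Thus $D(C)=\nu_C(\nu_C-1)(1-s)$. Two distinct row neighborhoods in $C$ have a union of mass $1+s$, so $\nu_C\ge1+s$.

Since $D(G)=s(1+s)(1-s)$, there is exactly one such component, and $\nu_C=1+s$. In $\overline C$, any two row neighborhoods are equal or disjoint. So $\overline C$ is a union of copies of $K_{r,r}$, which gives $r\mid k$ and $G\cong E_{n,k}$. Conversely, $f(n,k)=qk^4+kr^3$ when $r=0$ or $r\mid k$. ∎

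## 4 Proof of Theorem 1.2

We first show that a graph of small deficiency is close to a union of complete bipartite graphs. Given partitions $X=S_1\cup\dots\cup S_p$ and $Y=T_1\cup\dots\cup T_p$, call $S_i\cup T_i$ *cluster $i$*, and put
$$a_i=1-|S_i|,\qquad b_i=1-|T_i|.$$
Let $Z$ be the graph of edges between different clusters, and let $M$ be the graph of nonedges in the sets $S_i\times T_i$. Their edge masses are denoted by $z$ and $\mu$.

**Lemma 4.1.** *If $D=D(G)$ is sufficiently small, then the partitions can be chosen so that*
$$\sum_i(|a_i|+|b_i|)+z+\mu=O(D),$$
*and the degree of each vertex into any cluster exceeds its degree into its own cluster by at most $O(D)$.*

*Proof.* For $W\subseteq Y$, put $\partial W=\int|N(x)\cap W|\,|N(x)\setminus W|\,dx$. Then $\partial N(x)=D_x$ and $\partial W\ge|W|(1-|W|)$. Moreover, $\partial(W\cap W')\le\partial W+\partial W'$. Hence
$$c(x,x')(1-c(x,x'))\le D_x+D_{x'}.$$

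Call $x$ *typical* if $D_x\le1/25$. The atypical rows have mass at most $25D$, and two typical rows have codegree below $0.1$ or above $0.9$. Since $1-c$ satisfies the triangle inequality, having codegree above $0.9$ is an equivalence relation on typical rows. Let $S'_1,\dots,S'_p$ be its classes.

Let $\gamma(x)$ be the integral of $c(x,\cdot)$ over the atypical rows. Both $\gamma(x)$ and $\int\gamma$ are at most $25D$. For $x\in S_i'$, equation (2.1) gives
$$\int_{S_i'}c(x,x')\,dx'\ge1-2D_x-\gamma(x),\qquad\bigl||S_i'|-1\bigr|\le4D_x+\gamma(x)<\tfrac12 .$$
Integrating over $x$, we obtain $\sum_i\bigl||S'_i|-1\bigr|=O(D)$ and $\sum_i\int_{S_i'\times S_i'}c=\nu-O(D)$.

Put each column $y$ into a set $T_i$ for which $\phi_i(y)=|N(y)\cap S_i'|$ is largest. Since $\sum_i\phi_i\le1$,
$$\int\max_i\phi_i\ge\int\sum_i\phi_i^2=\nu-O(D).$$
Thus all edges except a set of mass $O(D)$ lie in the sets $S_i'\times T_i$.

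Now put each row $x$ into a set $S_i$ for which $|N(x)\cap T_i|$ is largest. Then $z=O(D)$. A typical row that leaves $S_i'$ has at least half of its neighbors outside $T_i$, so $\sum_i|S_i\triangle S_i'|=O(D)$. This proves the assertion about degrees and gives $\sum|a_i|=O(D)$. By regularity, $|a_i-b_i|$ is at most the mass of the edges leaving cluster $i$, so $\sum|b_i|=O(D)$. Finally, $\mu=z-\sum_ib_i|S_i|=O(D)$. ∎

For the next two lemmas, assume that
$$
\nu\equiv\pm\rho\pmod 1,\qquad \rho>0\text{ is sufficiently small},\qquad D(G)\le6\rho, \tag{4.1}
$$
and fix partitions as in Lemma 4.1. The number $\sum a_i=\sum b_i=p-\nu$ is $O(\rho)$, so it equals $\mp\rho$.

Let $R=Z-M$, and put
$$e_{ij}=\int_{S_i\times T_j}R,\qquad \mu_i=-e_{ii},\qquad b_i'=\sum_{j\ne i}e_{ij},\qquad a_i'=\sum_{j\ne i}e_{ji}.$$
Write $z(v)$ and $\mu(v)$ for the degrees of $v$ in $Z$ and $M$. By regularity, $\beta(v)=z(v)-\mu(v)$ equals $b_i$ on $S_i$ and $a_i$ on $T_i$. Hence
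$$
b_i'=b_i-a_ib_i+\mu_i,\qquad a_i'=a_i-a_ib_i+\mu_i. \tag{4.2}
$$
Define vectors $\zeta(v)\in\mathbb R^p$ by $\zeta_j(x)=\int_{T_j}R(x,y)\,dy$ and $\zeta_j(y)=\int_{S_j}R(x,y)\,dx$. Put
$$
\Lambda=\int_X\sum_ja_j\zeta_j(x)^2+\int_Y\sum_jb_j\zeta_j(y)^2,\qquad
\Omega=\int R(x,y)\langle\zeta(x),\zeta(y)\rangle .
$$
The indicator of $G$ is $R$ plus the indicator of $\bigcup_i S_i\times T_i$. Expanding $F(G)$ according to the positions occupied by $R$ gives
$$
F(G)=\sum_i\bigl(|S_i|^2|T_i|^2-4|S_i||T_i|\mu_i\bigr)+2\int_{X\cup Y}\|\zeta\|_2^2-2\Lambda+2\sum_{i,j}e_{ij}e_{ji}+4\Omega+F(R). \tag{4.3}
$$

We next bound $\|\zeta\|_2^2$. If $v$ lies in cluster $i$, then $\zeta_i(v)=-\mu(v)$. By Lemma 4.1,
$$\sum_{j\ne i}\zeta_j(v)^2\le z(v)\min\{z(v),\,1-z(v)+O(\rho)\}.$$
It follows that, for each of the choices $\lambda(v)=z(v)$ and $\lambda(v)=\mu(v)$,
$$\|\zeta(v)\|_2^2\le\beta(v)^2+\lambda(v)\min\{2\lambda(v),1\}+O(\rho\lambda(v)).$$
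For the first choice, substitute $\mu(v)=z(v)-\beta(v)$. For the second, substitute $z(v)=\mu(v)+\beta(v)$, and use the first term of the minimum when $\mu(v)\le1/2$ and the second term otherwise.

Let $H\in\{Z,M\}$ be the graph with degrees $\lambda$, and let $\ell$ be its edge mass. By Cauchy–Schwarz and $\int_H\lambda(x)\lambda(y)\le\ell^2$,
$$\int_{X\cup Y}\lambda\min\{2\lambda,1\}\le\int_{xy\in H}\Bigl(1+2\sqrt{\lambda(x)\lambda(y)}\Bigr)\le\ell+2\ell^{3/2}.$$
Consequently, for both $\ell=z$ and $\ell=\mu$,
$$
F(G)\le\Theta-2\Lambda+4\Omega+F(Z\cup M)+2\ell+O(\sqrt\rho\,\ell), \tag{4.4}
$$
where
$$\Theta=\sum_i\bigl(|S_i|^2|T_i|^2-4|S_i||T_i|\mu_i+2|S_i|b_i^2+2|T_i|a_i^2\bigr)+2\sum_{i,j}e_{ij}e_{ji}.$$

**Lemma 4.2.** *Assume (4.1) with $\nu\equiv\rho$. There are rationals $d_1,\dots,d_p\ge0$ with sum $\rho$ such that*
$$D(G)\ge\rho-\sum_i\tau(d_i)+z .$$
*If $z=0$, then $|S_i|=|T_i|=1+d_i$.*

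*Proof.* Initially put $d_i=\max\{0,-a_i\}$ and $z_i=a_i'+b_i'$, so that $\sum z_i=2z$. By (4.2), we have $a_i\le2z_i$ and $|a_i-b_i|\le z_i$. Hence
$$a_i=-d_i+O(z_i),\qquad b_i=-d_i+O(z_i),\qquad \mu_i=d_i(1+d_i)+O(z_i).$$
Equation (4.2) also gives
$$|S_i|^2|T_i|^2-4|S_i||T_i|\mu_i=\bigl[|S_i|^2|T_i|^2+2|S_i||T_i|(a_i+b_i-2a_ib_i)\bigr]-2z_i+O(\rho z_i).$$
The bracket is a polynomial in $a_i,b_i$ with no linear terms. Replacing both variables by $-d_i$ therefore changes it by $O(\rho z_i)$. Since $\sum_{i\ne j}e_{ij}e_{ji}=O(\rho z)$, we get
$$
\begin{aligned}
\Theta&=\sum_i\bigl[(1+d_i)^4-4d_i(1+d_i)^3+4d_i^2(1+d_i)+2d_i^2(1+d_i)^2\bigr]-4z+O(\rho z)\\
&=p-\sum_id_i^4-4z+O(\rho z).
\end{aligned}
$$

Let $\mathbf e_i$ be the $i$th unit vector. For $v$ in cluster $i$, write $\zeta(v)=-d_i\mathbf e_i+\zeta'(v)$. Then $\|\zeta'(v)\|_1\le2z(v)+O(z_i)$, so $\int\|\zeta'\|_1=O(z)$. Substitution gives
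$$\Lambda=-2\sum_id_i^3(1+d_i)+O(\rho z),\qquad\Omega=-\sum_id_i^3(1+d_i)+O(\rho z).$$
In $\Omega$, the term containing both $\zeta'(x)$ and $\zeta'(y)$ is $O(z^2)$. Thus $-2\Lambda+4\Omega=O(\rho z)$.

The graph $Z\cup M$ has edge mass $O(\rho)$, so deleting $Z$ decreases $F$ by $O(\rho z)$. Apply Lemma 2.2 to the part of $M$ in cluster $i$, with $u=1$, $d=d_i$, $L=O(\rho)$ and $\theta=O(z_i)$. This gives
$$F(Z\cup M)\le\sum_i\bigl(d_i^4+\tau(d_i)\bigr)+O(\rho z).$$
Now (4.4) with $\ell=z$ yields $F(G)\le p+\sum\tau(d_i)-2z+O(\sqrt\rho\,z)$.

Finally, $\rho\le\sum d_i\le\rho+O(z)$. Rescale the $d_i$ to have sum $\rho$. By (2.3), this changes $\sum\tau(d_i)$ by $O(\rho^2z)$, and no rescaling is needed if $z=0$. Since $\nu=p+\rho$, the lemma follows. ∎

**Lemma 4.3.** *Assume (4.1) with $\nu\equiv-\rho$, and put $u=1-\rho$. Number the clusters so that $e_{12}+e_{21}$ is largest among the sums $e_{ij}+e_{ji}$ with $i\neq j$, and let $\omega=z-e_{12}-e_{21}$. There are rationals $\xi,\eta\ge0$ with sum $\rho$ such that*
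$$D(G)\ge u-u^4\bigl(1+\tau(\xi/u)+\tau(\eta/u)\bigr)+\mu+\rho\omega/2 .$$

*Proof.* By (4.2), $z=\rho-\sum a_ib_i+\mu\ge\rho/2$, so $p\ge2$. Put $\theta=\omega+\mu$, and write $\mathrm{err}$ for any quantity that is $O(\rho\mu+\rho^2\omega)$.

*Step 1: reference values.* By (4.2), $\sum_{i\ge3}(|a_i|+|b_i|)=O(\theta)$ and $b_i\ge-2\mu_i$. Let $\xi$ be the point of $[0,\rho]$ nearest to $b_1$, and put $\eta=\rho-\xi$. Then $b_1=\xi+O(\theta)$ and $b_2=\eta+O(\theta)$.

Both $b_1'$ and $a_2'$ equal $e_{12}+O(\omega)$, so $b_1-a_1b_1-a_2+a_2b_2=O(\theta)$. Substituting $a_2=\rho-a_1+O(\theta)$ and $b_2=\rho-b_1+O(\theta)$ gives $(1-\rho)(a_1+b_1-\rho)=O(\theta)$. Hence $a_1=\eta+O(\theta)$ and $a_2=\xi+O(\theta)$.

Define the *reference values*
$$a_1=b_2=\eta,\qquad b_1=a_2=\xi,\qquad e_{12}=\xi(1-\eta),\qquad e_{21}=\eta(1-\xi),$$
with all other $a_i$, $b_i$ and $e_{ij}$ equal to zero. They satisfy (4.2). Let $\zeta^0$ equal $\xi\mathbf e_2$ on $S_1$, $\eta\mathbf e_1$ on $S_2$, $\eta\mathbf e_2$ on $T_1$, $\xi\mathbf e_1$ on $T_2$, and zero elsewhere. Let $\Theta^0$ and $\Lambda^0$ be obtained from $\Theta$ and $\Lambda$ by inserting the reference values and $\zeta^0$, with $|S_i|=1-a_i$ and $|T_i|=1-b_i$. With $\pi=(1-\xi)(1-\eta)$,
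$$
\Theta^0-2\Lambda^0=p-2+2\pi^2+4\pi(\xi^2+\xi\eta+\eta^2)=p-1+u^4-\xi^4-\eta^4. \tag{4.5}
$$
For the last equality, use $2\pi+\xi^2+\eta^2=1+u^2$ and $\pi-\xi\eta=u$.

*Step 2: the term $\Theta$.* Put
$$Q=\sum_i(3a_i'^2+3b_i'^2+4a_i'b_i')+2\sum_{i\ne j}e_{ij}e_{ji}.$$
Expand $Q$ as a sum of products $e_{ij}e_{i'j'}$ with $i\ne j$ and $i'\ne j'$. The symmetric coefficient is $6$ if $\{i,j\}=\{i',j'\}$ and at most $3$ otherwise. Therefore
$$Q\le3z^2+3\sum_{i<j}(e_{ij}+e_{ji})^2\le6z^2-3z\omega .$$
For the reference values, $Q=6z^2$.

Using (4.2) and $z=\rho-\sum a_ib_i+\mu$, we can write
$$\Theta=p-4\rho+6\rho^2+K+(Q-6z^2)-4\mu+O(\rho\mu),$$
where
$$K=\sum_iK_0(a_i,b_i)-12\rho\sum_ia_ib_i+6\Bigl(\sum_ia_ib_i\Bigr)^2$$
and $K_0$ is a fixed polynomial with no terms of degree below $3$. By Step 1, $K$ differs from its reference value by $O(\rho^2\theta)$. Hence
$$
\Theta\le\Theta^0-4\mu-3z\omega+\mathrm{err}. \tag{4.6}
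$$

*Step 3: the terms $\Lambda$ and $\Omega$.* Put $\zeta'=\zeta-\zeta^0$. By Step 1 and the identity $z(v)=\beta(v)+\mu(v)$, we have $\int\|\zeta'\|_1=O(\theta)$. The quantities $\|\zeta(v)\|_1$, $\|\zeta'(v)\|_1$ and $z(v)+\mu(v)$ are all $O(\rho+\mu(v))$. Moreover,
$$
\rho\int\|\zeta'(v)\|_1\bigl(\rho+\mu(v)\bigr)dv=\mathrm{err}. \tag{4.7}
$$
This gives $\Lambda=\Lambda^0+\mathrm{err}$.

Now expand $\Omega$ using $\zeta=\zeta^0+\zeta'$.

- The product $\langle\zeta^0(x),\zeta^0(y)\rangle$ vanishes on edges of $Z$, so it contributes $O(\rho^2\mu)$.
- The mixed terms are $\mathrm{err}$ by (4.7).
- In the remaining term, bound $\|\zeta'(y)\|_1$ by $O(\rho+\mu(y))$. The part containing $\rho$ is $\mathrm{err}$ by (4.7), and the other part is $O(\theta\mu)$.

Thus $\Omega=\mathrm{err}$.

*Step 4: the term $F(Z\cup M)$.* Delete $M$, and delete edges of $Z$ of mass at most $2\mu$ to make the maximum degree $O(\rho)$. This decreases $F$ by $O(\rho\mu)$. Then delete all edges that do not join clusters 1 and 2, at a further cost of $O(\rho^2\omega)$.

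What remains is a pair of vertex-disjoint graphs, on $S_1\times T_2$ and on $S_2\times T_1$. Lemma 2.2 applies to them with $d=\xi$ and $d=\eta$ respectively, with $L=O(\rho^2)$ and error parameter $O(\theta)$. Hence
$$F(Z\cup M)\le\xi^4+\eta^4+u^4\bigl(\tau(\xi/u)+\tau(\eta/u)\bigr)+\mathrm{err}.$$

Insert these estimates, (4.5) and (4.6) into (4.4) with $\ell=\mu$. We obtain
$$F(G)\le p-1+u^4\bigl(1+\tau(\xi/u)+\tau(\eta/u)\bigr)-2\mu-3z\omega+O(\sqrt\rho\,\mu+\rho^2\omega).$$
Since $z\ge\rho/2$ and $\nu=p-1+u$, the lemma follows. ∎

**Proof of Theorem 1.2.** Suppose that $d\le\varepsilon k$, and put $\rho=d/k$ and $u=1-\rho$. Assertion (1) is equivalent to $D(G)\ge3u^2\rho$, so we may assume (4.1). Lemma 4.3 and (2.3) give
$$D(G)\ge u-u^4-u\rho^3+\mu+\rho\omega/2=3u^2\rho+\mu+\rho\omega/2 .$$
This proves (1).

If $G$ is extremal, then $D(G)\le\delta(-\rho)\le3u^2\rho+\rho^4$. When $2d^3<k$, both $\mu$ and $\omega$ are therefore less than $k^{-2}$, so both vanish. The $q-1$ clusters other than the first two are then components $K_{k,k}$.

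Now let $\rho=r/k\le\varepsilon$ with $0<r^2<k$, and let $G$ be extremal. Then $D(G)\le\rho-\rho^3+\rho^4$, and Lemma 4.2 gives
$$z+\rho^3-\sum_id_i^3\le\rho^4<k^{-2}.$$
Hence $z=0$, and the $d_i$ are multiples of $1/k$. If $\max d_i<\rho$, then $\rho^3-\sum d_i^3\ge\rho^2/k>\rho^4$, a contradiction. So again $G$ has $q-1$ components $K_{k,k}$.

In both cases, (2) now follows from (2.2). ∎

## 5 Proof of Theorem 1.3

The induction needs a statement slightly stronger than the theorem. Call $s\in\mathbb Q/\mathbb Z$ *good* if it has the following two properties.

- **(G1)** Every $G\in\mathcal B(n,k)$ with $n/k\equiv s$ has $D(G)\ge\delta(s)$, with equality only if $G\cong E_{n,k}$.
- **(G2)** $\delta^*(s+x)\ge\delta(s)-3x+x\delta(s)/10$ for all rational $0\le x\le1/2$.

Given (G1), Lemma 2.1 yields $\delta^*(s+x)\ge\delta(s)-3x+4x^2$. It therefore suffices to check (G2) for $x\le\delta(s)/40$.

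The residues $0$ and $1/h$, for integers $h\ge2$, are good. Indeed, (G1) is Theorem 1.1, and (G2) is trivial at $0$. For $s=1/h$, property (G2) follows from the bound $\delta^*(t)\ge t-t^3$ in Theorem 1.1, since $t-t^3$ is increasing on $[0,0.55]$.

**Lemma 5.1.** *Let $0<\rho\le1/100$ be rational, and suppose that $1/\rho$ is good. If the rationals $d_i\ge0$ have sum $\rho$, then $\sum\tau(d_i)\le\tau(\rho)$, with equality only if some $d_i$ equals $\rho$.*

*Proof.* Suppose that $d=\max d_i<\rho$. Put $\eta=\rho-d$ and $\delta_0=\delta(1/\rho)\le1$, so that $\tau(\rho)=\rho^3-\rho^4\delta_0$. By (2.3), we are done if $\rho^3-\sum d_i^3>\rho^4$. Since $\rho^3-\sum d_i^3\ge\rho^2\eta$, we may assume $\eta\le\rho^2$, and hence $d\ge0.99\rho$.

Put $x=1/d-1/\rho$. Then
$$\rho^3-\sum_id_i^3\ge\rho^3-d^3-\eta^3=3\rho^2d^2x,$$
so we may also assume $x\le1/2$. Apply (G2) to $\delta^*(1/d)$, and use $\rho^4-d^4\le4\rho^4dx$. We obtain
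$$
\begin{aligned}
\tau(\rho)-\sum_i\tau(d_i)&\ge3\rho^2d^2x-\rho^4\delta_0+d^4\Bigl(\delta_0-3x+\frac{x\delta_0}{10}\Bigr)\\
&\ge3xd^2(\rho^2-d^2)+x\delta_0d\Bigl(\frac{d^3}{10}-4\rho^4\Bigr)>0. \qquad ∎
\end{aligned}
$$

**Lemma 5.2.** *If $\rho_0>0$ is a sufficiently small rational and $1/\rho_0$ is good, then $\rho_0$ and $-\rho_0$ are good.*

*Proof.* Let $s=\pm\rho_0$, and let $G$ have $\nu\equiv s+x$, where $0\le x\le\delta(s)/40$. Since $\delta(s)\le3\rho_0$, we may assume $D(G)\le3\rho_0$. Then (4.1) holds with $\rho=\rho_0\pm x\in[\rho_0/2,2\rho_0]$.

**Case 1.** $s=\rho_0$.

Apply Lemma 4.2, and rescale the $d_i$ to have sum $\rho_0$. By (2.3) and Lemma 5.1,
$$D(G)\ge\rho_0+x-\tau(\rho_0)-O(\rho_0^2x)+z\ge\delta(\rho_0)+z .$$
This proves (G2) and the inequality in (G1).

Suppose that $x=0$ and equality holds. Then $z=0$, and only one $d_i$ is nonzero. Thus $G=(q-1)K_{k,k}\cup\overline H$ for some $H\in\mathcal B(k+r,r)$. By (2.2), $D(H)=\delta(1/\rho_0)$. Since $1/\rho_0$ is good, $H\cong E_{k+r,r}$, and so $G\cong E_{n,k}$.

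**Case 2.** $s=-\rho_0$.

Put $u_0=1-\rho_0$ and $\rho_0'=\rho_0/u_0$. Then $1/\rho_0'\equiv1/\rho_0$ is good, and Lemma 2.1(2) gives
$$\delta(s)=u_0-u_0^4-u_0^4\tau(\rho_0').$$
Apply Lemma 4.3, in which $u=u_0+x$. Rescaling $\xi/u$ and $\eta/u$ to have sum $\rho_0'$, we deduce from (2.3) and Lemma 5.1 that
$$u^4\bigl(\tau(\xi/u)+\tau(\eta/u)\bigr)\le u_0^4\tau(\rho_0')+O(\rho_0^2x).$$
Also $(u-u^4)-(u_0-u_0^4)\ge x(1-4u^3)\ge-3x+4\rho_0x$. Hence
$$D(G)\ge\delta(s)-3x+\rho_0x+\mu+\rho\omega/2 .$$
Since $\delta(s)\le3\rho_0$, this proves (G2) and the inequality in (G1).

Suppose that $x=0$ and equality holds. Then $\mu=\omega=0$, so $G=(q-1)K_{k,k}\cup\overline H$ for some $H\in\mathcal B(k+r,r)$. Here $(k+r)/r\equiv\rho_0'$, and (2.2) gives $D(H)=\delta(\rho_0')$. By Case 1, $\rho_0'$ is good. Therefore $H\cong E_{k+r,r}$ and $G\cong E_{n,k}$. ∎

**Proof of Theorem 1.3.** Choose $\varepsilon$ so that Lemma 5.2 applies to all $\rho_0\le\varepsilon$. We show by downward induction on $j$ that $k_{j-1}/k_j$ is good. For $j=m$, this residue is $0$.

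For $j<m$, we have $k_{j-1}/k_j\equiv\pm k_{j+1}/k_j$, and $k_j/k_{j+1}$ is good by induction. If $k_{j+1}\le\varepsilon k_j$, apply Lemma 5.2. Otherwise $j=m-1$, and the residue is $k_m/k_{m-1}$. This is the reciprocal of an integer, so it is good.

Thus $n/k$ is good, and (G1) is the assertion of the theorem. ∎
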